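\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\trunk}{\operatorname{tr}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\stp}{\operatorname{st}}
\newcommand{\Uone}{\mathrm{U}_1}
\newcommand{\Prone}{\mathrm{Pr}_1}
\newcommand{\bfT}{\mathbf T}
\newcommand{\bfc}{\mathbf c}
\newcommand{\cU}{\mathscr U}
\newcommand{\W}{\mathscr W}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}{\mathfrak b}
\newcommand{\stage}[2]{\medskip\noindent\underline{Stage #1}: #2\par\smallskip}

\begin{document}

\title[Colouring of successor of regular]{Colouring of successor of regular:\\ weaker hypotheses and a characterization}
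\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\partial$ be a regular uncountable cardinal and $\lambda=\partial^+$. We prove $\Prone(\lambda,\lambda,\lambda,\partial)$ from a stationary subset of $S^\lambda_{<\partial}$ which reflects in no ordinal of cofinality $\partial$, answering a question of Shelah. It is even enough that Fodor-type reflection fails, or that $\gb_\partial=\lambda$. The main step is a ZFC characterization, valid for every such $\partial$: the property $\Prone(\lambda,\lambda,\lambda,\partial)$ is equivalent to the principle $\Uone(\lambda,2,\partial,\partial)$ of Rinot and Zhang, and also to a property which asks for no homogeneity at all.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

We weaken the hypothesis of Shelah's colouring theorem \cite[Theorem 1.1]{Sh21}, and we characterize its conclusion. Throughout, $\partial$ is a regular uncountable cardinal and $\lambda=\partial^+$.

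For regular $\theta<\partial$ the property $\Prone(\lambda,\lambda,\lambda,\theta)$ holds in ZFC. This is due to Shelah \cite{Sh97} when $\partial=\theta^+$; see Rinot \cite{Ri14} for the general case. The last parameter cannot exceed $\partial$, by \cite[\S2]{RZa}. The optimal instance $\Prone(\lambda,\lambda,\lambda,\partial)$ has been derived from each of three assumptions:
\begin{itemize}
\item the stick principle at $\lambda$, a consequence of $2^\partial=\lambda$ (Rinot and Zhang \cite[\S6]{RZa});
\item a stationary set of ordinals $<\lambda$ of cofinality $<\partial$ which reflects nowhere (Shelah \cite{Sh21});
\item $\square(\lambda)$ (Rinot and Zhang \cite[Theorem A]{RZb}).
\end{itemize}
In \cite[Remark 1.2(2)]{Sh21} Shelah asked whether it is enough to forbid reflection in ordinals of cofinality $\partial$. He suggested a positive answer under two further assumptions, a square-like sequence and the absence of certain weakly saturated filters. Rinot and Zhang isolated the weaker principle $\Uone$. They proved that $\Uone(\lambda,2,\partial,\partial)$ is equivalent to $\Prone(\lambda,\lambda,\lambda,\partial)$, provided that $\partial$ has a stationary subset which does not reflect at regular cardinals, or that $\square(\partial,{<}\mu)$ holds for some $\mu<\partial$ \cite[Corollary 4.3]{RZb}.

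The two properties are as follows.

\begin{definition}\label{pr}
1) A set is \emph{small} if its cardinality is $<\partial$. Let $\bfT$ be the set of sequences $\bar t=\langle t_\alpha:\alpha<\lambda\rangle$ in which $t_\alpha$ is a non-empty small subset of $\lambda\setminus\alpha$. A \emph{pair from} $\bar t$ is a pair $(t_\alpha,t_\beta)$ with $\alpha<\beta$ and $t_\alpha<t_\beta$, that is, every member of $t_\alpha$ is below every member of $t_\beta$.

\noindent 2) $\Prone(\lambda,\lambda,\theta,\partial)$ says that there is $\bfc:[\lambda]^2\to\theta$ such that for every $\bar t\in\bfT$ and $j<\theta$, for some pair $(a,b)$ from $\bar t$, the colouring $\bfc$ is constantly $j$ on $a\times b$.

\noindent 3) $\Uone(\lambda,2,\theta,\partial)$ is defined in the same way, except that the constant value need only be $\ge j$.
\end{definition}

These agree with the formulations by families of pairwise disjoint sets in \cite{Sh21,RZb}, as one sees by taking subsequences and unions; see \ref{basic}.

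Here we answer Shelah's question positively with no further assumption, and we remove the assumption on $\partial$ from the equivalence of Rinot and Zhang. We also find sufficient conditions which are new already for $\lambda=\aleph_2$. For example, $\Prone(\aleph_2,\aleph_2,\aleph_2,\aleph_1)$ holds if the Fodor-type reflection principle $\mathrm{FRP}(\aleph_2)$ of \cite{FJSSU} fails, and it holds if $\gb_{\aleph_1}=\aleph_2$. The latter lifts the known fact that $\gb=\aleph_1$ implies $\Prone(\aleph_1,\aleph_1,\aleph_1,\aleph_0)$, which goes back to Todorcevic; see \cite[Fact 3.5]{FR}. All three results listed above follow from Theorem \ref{main}.

The proofs in \cite{Sh21,RZb} attach a $\partial$-complete filter to a colouring and then split the filter into $\partial$ positive sets. When $\partial$ is a large cardinal, such a filter need not split. We use the given colouring only to mark a point on the part of the walk which is common to all $(\zeta,\xi)\in a\times b$, and we read the colour by going back from the mark. This gives one filter for each intended colour. All we need is a large set of colours which is free for these filters, and such a set exists in ZFC.

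Several ingredients are borrowed. Walks on ordinals are due to Todorcevic \cite{To87}, and filters generated by the members of $\bfT$ are taken from \cite{Sh21}. Going back from a marked point of a walk was used by Eisworth \cite{Ei} at successors of singular cardinals. The descent through $\omega$ clubs in Stage G is modelled on Shelah's club guessing arguments and on \cite{CS}.

\begin{definition}\label{refl}
1) Let $S^\lambda_{<\partial}$ and $S^\lambda_\partial$ be the sets of ordinals below $\lambda$ of cofinality $<\partial$ and of cofinality $\partial$. Let $\W\subseteq S^\lambda_{<\partial}$ and $\bar x=\langle x_\beta:\beta\in\W\rangle$, where $x_\beta$ is a small subset of $\beta$. We say that $\bar x$ \emph{reflects in} $\gamma\in S^\lambda_\partial$ if
\[
\{i<\partial:\ \sup M_i\in\W\text{ and }x_{\sup M_i}\subseteq M_i\}
\]
is stationary in $\partial$, where $\langle M_i:i<\partial\rangle$ is a $\subseteq$-increasing continuous sequence of small sets with union $\gamma$. Any two such sequences agree on a club, so the choice does not matter.

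\noindent 2) For $f,g\in{}^\partial\partial$ we write $f\le^*g$ if $f(i)\le g(i)$ for all large enough $i<\partial$. The least cardinality of a $\le^*$-unbounded family is $\gb_\partial$.

\noindent 3) A colouring $d:[\lambda]^2\to\partial$ is \emph{subadditive} if for all $\alpha<\beta<\gamma<\lambda$,
\[
d(\alpha,\gamma)\le\max\{d(\alpha,\beta),d(\beta,\gamma)\},\qquad
d(\alpha,\beta)\le\max\{d(\alpha,\gamma),d(\beta,\gamma)\}.
\]
It is \emph{unbounded} if its range on $[X]^2$ is unbounded in $\partial$ for every $X\in[\lambda]^\lambda$.
\end{definition}

\begin{fact}\label{basic}
1) A subsequence of length $\lambda$ of a member of $\bfT$ belongs to $\bfT$. So whenever a property supplies a pair $(t_\alpha,t_\beta)$ from every $\bar t\in\bfT$, we can require that $\alpha,\beta$ lie in a given unbounded subset of $\lambda$.

\noindent 2) Every $\bar t\in\bfT$ has a subsequence $\bar s\in\bfT$ which is \emph{separated}, meaning that $s_\alpha<s_\beta$ for all $\alpha<\beta$.

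\noindent 3) The coordinatewise union of fewer than $\partial$ members of $\bfT$ belongs to $\bfT$.

\noindent 4) $\gb_\partial\ge\lambda$. If $\gb_\partial=\lambda$, then there is a $\le^*$-increasing unbounded sequence $\langle f_\xi:\xi<\lambda\rangle$ of strictly increasing members of ${}^\partial\partial$.

\noindent 5) If $\gb_\partial>\lambda$, then for any $\lambda$ clubs of $\partial$ there is a club which is included in each of them up to a bounded set.
\end{fact}

\begin{proof}
Parts 1)--3) follow from the regularity of $\lambda$ and $\partial$.

4) By diagonalization, any $\partial$ functions have a strictly increasing $\le^*$-bound. Let $f_\xi$ be such a bound for its predecessors and for the $\xi$-th member of an unbounded family.

5) Let $g$ be a $\le^*$-bound for the functions $i\mapsto\min(C\setminus(i+1))$, where $C$ ranges over the given clubs. The limit ordinals closed under $g$ form a club as required.
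\end{proof}

\begin{notation}
We write $S$ for $S^\lambda_\partial$, and $\bfc(\zeta,\xi)$ for $\bfc\{\zeta,\xi\}$ when $\zeta<\xi$. For a set $a$ of ordinals, $\conv(a)$ is the set of $\gamma$ such that $\zeta\le\gamma\le\zeta'$ for some $\zeta,\zeta'\in a$. Filters are proper. For a filter $D$, the family $D^+$ consists of the sets which meet every member of $D$.
\end{notation}

\section{A colouring theorem}

The main results are the following two theorems.

\begin{theorem}\label{main}
Let $\partial=\cf(\partial)>\aleph_0$ and $\lambda=\partial^+$. Each of the following implies $\Prone(\lambda,\lambda,\lambda,\partial)$:
\begin{enumerate}
\item[(a)] some stationary $\W\subseteq S^\lambda_{<\partial}$ reflects in no ordinal $<\lambda$ of cofinality $\partial$;
\item[(b)] for some stationary $\W\subseteq S^\lambda_{<\partial}$, some $\bar x=\langle x_\beta:\beta\in\W\rangle$ as in \ref{refl}(1) reflects in no $\gamma\in S^\lambda_\partial$;
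\item[(c)] there are functions $F_\nu:\lambda\to[\lambda]^{<\partial}$ for $\nu<\lambda$ such that for every $X\in[\lambda]^\lambda$ and $g:X\to\lambda$, for some $\nu$ we have $g(\alpha)\in F_\nu(\alpha)$ for at least $\partial$ many $\alpha\in X$;
\item[(d)] $\gb_\partial=\lambda$;
\item[(e)] there is an unbounded subadditive $d:[\lambda]^2\to\partial$ such that for every $X\in[\lambda]^\lambda$ there are $\xi<\lambda$ and $\tau<\partial$ with $|\{\zeta\in X\cap\xi:d(\zeta,\xi)\le\tau\}|=\partial$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{equiv}
Let $\partial=\cf(\partial)>\aleph_0$ and $\lambda=\partial^+$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Prone(\lambda,\lambda,\lambda,\partial)$;
\item[(ii)] $\Prone(\lambda,\lambda,\partial,\partial)$;
\item[(iii)] $\Uone(\lambda,2,\lambda,\partial)$;
\item[(iv)] $\Uone(\lambda,2,\partial,\partial)$;
\item[(v)] there is $v:[\lambda]^2\to\partial$ such that for every $\bar t\in\bfT$ and $\eps<\partial$, some pair $(a,b)$ from $\bar t$ satisfies: for each $\xi\in b$ the function $v(\cdot,\xi)$ is constant on $a$, with a value $\ge\eps$ which may depend on $\xi$;
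\item[(vi)] there is $v:[\lambda]^2\to\partial$ such that for every $\bar t\in\bfT$ and $\eps<\partial$ there are $\beta<\lambda$ and $\tau<\partial$ satisfying: for $\partial$ many $\alpha<\beta$ we have $t_\alpha<t_\beta$ and $v[t_\alpha\times t_\beta]\subseteq[\eps,\tau]$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
1) Clause (a) is the hypothesis proposed in \cite[Remark 1.2(2)]{Sh21}. Unlike the hypothesis of \cite[Theorem 1.1]{Sh21}, and unlike $\square(\lambda)$, it can hold when $\partial$ is supercompact. Indeed, such a $\W$ is added by a $\partial$-directed closed forcing (see \cite{LH}), so Laver's preparation \cite{La} applies.

\noindent 2) Clause (a) is the case of (b) in which every $x_\beta$ is empty. For $\partial=\aleph_1$, clause (b) is the negation of $\mathrm{FRP}(\aleph_2)$, in its formulation by filtrations \cite{FJSSU}. Fodor-type reflection is strictly stronger than reflection of stationary sets of ordinals; see \cite{FSSU}.

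\noindent 3) The stick principle at $\lambda$ gives $\lambda$ subsets of $\lambda\times\lambda$ of size $\partial$ such that every subset of size $\lambda$ includes one of them. Those which are graphs of functions yield (c). For $\square(\lambda)$ see \ref{square}.

\noindent 4) We do not prove $\Prone(\lambda,\lambda,\lambda,\partial)$ outright. We also do not decide whether it follows from the existence of two stationary subsets of $S^\lambda_{<\partial}$ which do not reflect simultaneously, or from $\Prone(\lambda,\lambda,2,\partial)$.
\end{remark}

We prove \ref{equiv} now and deduce \ref{main} in \S2.

\begin{proof}[Proof of \ref{equiv}]
The implications (i)$\Rightarrow$(iii) and (i)$\Rightarrow$(ii)$\Rightarrow$(iv)$\Rightarrow$(v) are immediate. In Stage A we define \emph{slow} colourings. Stages B and C derive (ii) from a slow colouring, and Stage D proves (ii)$\Rightarrow$(i). Stage E proves (iii)$\Rightarrow$(iv) and (ii)$\Rightarrow$(vi), and gets a slow colouring from (vi). Stages F and G get one from (v).

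\stage{A}{Walks and slow colourings.}

Let $e_0=\emptyset$ and $e_{\alpha+1}=\{\alpha\}$. For a limit ordinal $\alpha<\lambda$ let $e_\alpha$ be a club of $\alpha$ of order type $\cf(\alpha)$. If $\zeta<\gamma<\lambda$, then $e_\gamma\cap\zeta$ is a proper initial segment of $e_\gamma$, so it is small.

For $\zeta\le\xi<\lambda$ put $\gamma_0=\xi$, and put $\gamma_{\ell+1}=\min(e_{\gamma_\ell}\setminus\zeta)$ as long as $\gamma_\ell>\zeta$. For some $k<\omega$ we reach $\gamma_k=\zeta$. Let
\[
\rho(\xi,\zeta)=\langle\gamma_0,\dots,\gamma_{k-1}\rangle .
\]
The \emph{weight} of a term $\gamma$ of $\rho(\xi,\zeta)$ is $\otp(e_\gamma\cap\zeta)<\partial$. For $\zeta<\xi$ let $r(\zeta,\xi)$ be the largest weight in $\rho(\xi,\zeta)$. For $\tau<\partial$ let $\stp(\xi,\zeta,\tau)$ be the first term of $\rho(\xi,\zeta)$ of weight $\ge\tau$, or $\xi$ if there is none.

\begin{enumerate}
\item[$\odot_1$] If $\delta\in S$ and $b\subseteq\lambda\setminus\delta$ is small, then there are $\eta<\delta$ and $\eps<\partial$ such that for all $\xi\in b$ and $\zeta\in(\eta,\delta)$ we have $\rho(\xi,\zeta)=\rho(\xi,\delta)^\frown\rho(\delta,\zeta)$, and the terms before $\delta$ have weight $<\eps$.
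\end{enumerate}

\noindent[Why? The set $\Gamma$ of all terms of the sequences $\rho(\xi,\delta)$, $\xi\in b$, is small. So $\bigcup_{\gamma\in\Gamma}(e_\gamma\cap\delta)$ is small. Let $\eta<\delta$ bound this set, and let $\eps<\partial$ exceed its order type. For $\zeta\in(\eta,\delta)$ and $\gamma\in\Gamma$ we have $e_\gamma\cap\zeta=e_\gamma\cap\delta$. Hence the walk to $\zeta$ follows the walk to $\delta$, with the same weights.]

\begin{enumerate}
\item[$\odot_2$] If $\bar t\in\bfT$ and $S'\subseteq S$ is stationary, then there are $\eps<\partial$ and a stationary $\cU\subseteq S'$ such that for all $\delta'<\delta$ in $\cU$ we have $t_{\delta'}\subseteq\delta$, and for all $(\zeta,\xi)\in t_{\delta'}\times t_\delta$:
\begin{enumerate}
\item[(a)] $\rho(\xi,\zeta)=\rho(\xi,\delta)^\frown\rho(\delta,\zeta)$;
\item[(b)] $\delta$ is the first term of $\rho(\xi,\zeta)$ of weight $\ge\eps$.
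\end{enumerate}
\end{enumerate}

\noindent[Why? For $\delta\in S'$ let $\eta_\delta,\eps_\delta$ be given by $\odot_1$ for $b=t_\delta$, and let $\eta'_\delta$ be the $\eps_\delta$-th member of $e_\delta$. By Fodor's lemma, $(\eta_\delta,\eps_\delta,\eta'_\delta)$ has a constant value $(\eta,\eps,\eta')$ on a stationary set. Let $\cU$ consist of those $\delta$ in this set such that $t_\alpha\subseteq\delta$ for all $\alpha<\delta$. If $\delta'\in\cU$ and $\zeta\in t_{\delta'}$, then $\zeta\ge\delta'>\max\{\eta,\eta'\}$, and the conclusions follow.]

\smallskip
Let $\emptyset\ne a\subseteq\xi<\lambda$. The \emph{trunk} $\trunk(\xi,a)$ is the initial segment of $\rho(\xi,\min a)$ consisting of the terms which are above all members of $a$. It starts with $\xi$. The \emph{depth} of $a$ is
\[
\dep(\xi,a)=\max\{\otp(e_\gamma\cap\min a):\gamma\text{ is a term of }\trunk(\xi,a)\}.
\]

\begin{enumerate}
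\item[$\odot_3$] If $\zeta\in a$, then $\trunk(\xi,a)$ is an initial segment of $\rho(\xi,\zeta)$. If also $\tau\le\dep(\xi,a)$, then $\stp(\xi,\zeta,\tau)$ has weight $\ge\tau$ and is a term of $\trunk(\xi,a)$.
\end{enumerate}

\noindent[Why? If $\min(e_\gamma\setminus\min a)>\zeta$, then this ordinal equals $\min(e_\gamma\setminus\zeta)$. The first statement follows by induction along the trunk. For the second, some term $\gamma$ of the trunk satisfies $\otp(e_\gamma\cap\zeta)\ge\otp(e_\gamma\cap\min a)\ge\tau$.]

\begin{enumerate}
\item[$\odot_4$] We call $u:[\lambda]^2\to\partial$ \emph{slow} if for every $\bar t\in\bfT$ and $\eps<\partial$ there is a pair $(a,b)$ from $\bar t$ such that
\[
\eps\le u(\zeta,\xi)\le\dep(\xi,a)\quad\text{for all }(\zeta,\xi)\in a\times b.
\]
\end{enumerate}

\stage{B}{A free set for a sequence of filters.}

\begin{enumerate}
\item[$\boxplus$] If $D_i$ is a $\partial$-complete filter on $[\partial]^{<\aleph_0}$ for each $i<\partial$, then there is $J\in[\partial]^\partial$ such that $\{y:y\cap J\subseteq\{i\}\}\in D_i^+$ for every $i\in J$.
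\end{enumerate}

Fix $i<\partial$. As $\partial>\aleph_0$, there is $n_i<\omega$ with $[\partial]^{n_i}\in D_i^+$. Let $w_i\subseteq\partial$ be maximal such that
\[
P_i=\{y\in[\partial]^{n_i}:w_i\subseteq y\}\in D_i^+ .
\]
There is such a set, because $\emptyset$ qualifies and no set of size $>n_i$ does. It suffices to prove $\boxplus$ for the filters generated by $D_i\cup\{P_i\}$, so we assume $P_i\in D_i$. By maximality, $\{y:j\notin y\}\in D_i$ for each $j\in\partial\setminus w_i$. So by completeness:
\begin{enumerate}
\item[$\boxplus_1$] if $s\subseteq\partial$ is small, then $\{y:(y\setminus w_i)\cap s=\emptyset\}\in D_i$.
\end{enumerate}

As $\partial$ is regular, there are sets $X_\nu\in[\partial]^\partial$ for $\nu<\lambda$ whose pairwise intersections are small. Say that $\nu$ is \emph{bad for} $i$ if $\{y:(y\setminus w_i)\cap X_\nu\ne\emptyset\}\in D_i$.
\begin{enumerate}
\item[$\boxplus_2$] At most $n_i$ ordinals are bad for $i$.
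\end{enumerate}

\noindent[Why? Suppose that $\nu_0,\dots,\nu_{n_i}$ are distinct and bad for $i$. Let $s$ be the union of the pairwise intersections of the sets $X_{\nu_\ell}$. By $\boxplus_1$ there is $y\in P_i$ such that $y\setminus w_i$ misses $s$ and meets every $X_{\nu_\ell}$. Then $|y|>n_i$, a contradiction.]

\smallskip
Since $\lambda>\partial$, we can fix $\nu$ which is bad for no $i<\partial$. Choose $J'\in[X_\nu]^\partial$ such that $\langle w_i\cup\{i\}:i\in J'\rangle$ is a $\Delta$-system, and let $J$ be $J'$ minus the root. Then $w_i\cap J\subseteq\{i\}$ for all $i\in J$. For $i\in J$ the set $\{y:(y\setminus w_i)\cap X_\nu=\emptyset\}$ belongs to $D_i^+$, and each of its members satisfies $y\cap J\subseteq\{i\}$. This proves $\boxplus$.

\stage{C}{A slow colouring gives $\partial$ colours.}

Let $u$ be slow. For $\zeta<\xi$ define the \emph{mark} $m(\zeta,\xi)=\stp(\xi,\zeta,u(\zeta,\xi))$. Fix $h_1:\lambda\to\partial$ such that $S_i=\{\delta\in S:h_1(\delta)=i\}$ is stationary for every $i<\partial$.

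For $i<\partial$ and $\bar t\in\bfT$, let $Y_i(\bar t)$ be the set of all $y$ for which there are a pair $(a,b)$ from $\bar t$ and a non-empty finite sequence $\varrho$ such that:
\begin{enumerate}
\item[$(\alpha)$] $h_1(\varrho(0))=i$ and $y=\{h_1(\gamma):\gamma\text{ is a term of }\varrho\}$;
\item[$(\beta)$] for every $(\zeta,\xi)\in a\times b$, the sequence $\varrho$ is a segment of consecutive terms of $\rho(\xi,\zeta)$, and $m(\zeta,\xi)$ is a term of $\varrho$.
\end{enumerate}

\begin{enumerate}
\item[$(*)_1$] $Y_i(\bar t)\ne\emptyset$.
\end{enumerate}

\noindent[Why? Apply $\odot_2$ to $\bar t$ and $S_i$, getting $\eps$ and $\cU$. By \ref{basic}(1) there are $\delta'<\delta$ in $\cU$ such that $(a,b)=(t_{\delta'},t_\delta)$ is as in $\odot_4$ for $u$ and $\eps$. Let $\varrho=\trunk(\delta,a)$, so $\varrho(0)=\delta\in S_i$. Let $(\zeta,\xi)\in a\times b$. By $\odot_2$(a) we have $\trunk(\xi,a)=\rho(\xi,\delta)^\frown\varrho$. By $\odot_3$ this is an initial segment of $\rho(\xi,\zeta)$ which contains the mark, and the mark has weight $\ge u(\zeta,\xi)\ge\eps$. By $\odot_2$(b) the mark is not in $\rho(\xi,\delta)$, so it is in $\varrho$.]

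\begin{enumerate}
\item[$(*)_2$] The sets $Y_i(\bar t)$, $\bar t\in\bfT$, generate a $\partial$-complete filter $D_i$ on $[\partial]^{<\aleph_0}$.
\end{enumerate}

\noindent[Why? If $\bar s,\bar t\in\bfT$ and $s_\alpha\subseteq t_\alpha$ for all $\alpha$, then $Y_i(\bar t)\subseteq Y_i(\bar s)$, as the same indices and the same $\varrho$ work. Now use \ref{basic}(3) and $(*)_1$.]

\smallskip
Let $J$ be given by $\boxplus$ for these filters. For $\zeta<\xi$, let $\gamma$ be the last term of $\rho(\xi,\zeta)$ such that $\gamma\ge m(\zeta,\xi)$ and $h_1(\gamma)\in J$, and put
\[
\bfc_1(\zeta,\xi)=\otp(J\cap h_1(\gamma)).
\]
If there is no such term, put $\bfc_1(\zeta,\xi)=0$.

\begin{enumerate}
\item[$(*)_3$] $\bfc_1$ witnesses $\Prone(\lambda,\lambda,\partial,\partial)$.
\end{enumerate}

\noindent[Why? Let $\bar t\in\bfT$ and $j<\partial$, and let $i\in J$ satisfy $\otp(J\cap i)=j$. By the choice of $J$ there is $y\in Y_i(\bar t)$ with $y\cap J\subseteq\{i\}$. Let $(a,b)$ and $\varrho$ witness $y\in Y_i(\bar t)$, and let $(\zeta,\xi)\in a\times b$. We have $\varrho(0)\ge m(\zeta,\xi)$ and $h_1(\varrho(0))\in J$. So the term $\gamma$ in the definition of $\bfc_1(\zeta,\xi)$ exists, and $\varrho(0)\ge\gamma\ge m(\zeta,\xi)$. By $(\beta)$ it is a term of $\varrho$. Thus $h_1(\gamma)\in y\cap J$, so $h_1(\gamma)=i$ and $\bfc_1(\zeta,\xi)=j$.]

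\stage{D}{From $\partial$ colours to $\lambda$ colours.}

The implication (ii)$\Rightarrow$(i) is known, see \cite[\S4]{RZb}, but it takes only a few lines here. Let $\bfc_1$ witness (ii). Fix $h_2:\lambda\to\lambda$ such that $\{\delta\in S:h_2(\delta)=j\}$ is stationary for every $j<\lambda$, and define
\[
\bfc_2(\zeta,\xi)=h_2\bigl(\stp(\xi,\zeta,\bfc_1(\zeta,\xi))\bigr).
\]
Given $\bar t\in\bfT$ and $j<\lambda$, apply $\odot_2$ to $\{\delta\in S:h_2(\delta)=j\}$, getting $\eps$ and $\cU$. Choose $\delta'<\delta$ in $\cU$ such that $\bfc_1$ is constantly $\eps$ on $t_{\delta'}\times t_\delta$. By $\odot_2$(b), $\bfc_2$ is constantly $h_2(\delta)=j$ there.

\stage{E}{Filtrations, and clauses (iii) and (vi).}

For $\xi<\lambda$ fix a function $\pi_\xi$ from $\partial$ onto $\xi+1$ with $\pi_\xi(0)=\xi$. For $\tau<\partial$ let $N_\tau(\xi)=\{\pi_\xi(i):i<\tau\}$. Let $C_\xi$ be the set of non-zero limit ordinals $\tau<\partial$ such that every $\gamma\in N_\tau(\xi)$ satisfies:
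\begin{enumerate}
\item[$\circledast_1$]
\begin{enumerate}
\item[(a)] $N_\tau(\gamma)=N_\tau(\xi)\cap(\gamma+1)$;
\item[(b)] if $\gamma'\in e_\gamma$ and $\otp(e_\gamma\cap\gamma')<\tau$, then $\gamma'\in N_\tau(\xi)$.
\end{enumerate}
\end{enumerate}
For a fixed $\gamma\le\xi$, the limit ordinals $\tau$ satisfying (a) and (b) form a club. Taking the diagonal intersection along $\pi_\xi$, we see that $C_\xi$ is a club of $\partial$.

\begin{enumerate}
\item[$\circledast_2$] If $\emptyset\ne a\subseteq\xi$, $\tau\in C_\xi$ and $\conv(a)\cap N_\tau(\xi)=\emptyset$, then $\dep(\xi,a)\ge\tau$.
\end{enumerate}

\noindent[Why? Suppose $\dep(\xi,a)<\tau$. If a term $\gamma$ of $\trunk(\xi,a)$ lies in $N_\tau(\xi)$, then so does $\min(e_\gamma\setminus\min a)$, by $\circledast_1$(b). As $\xi\in N_\tau(\xi)$, the first ordinal which the walk from $\xi$ to $\min a$ reaches after the trunk lies in $N_\tau(\xi)$. This ordinal is $\ge\min a$ and is not above all members of $a$. So it belongs to $\conv(a)$, a contradiction.]

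\begin{enumerate}
\item[$\circledast_3$] A witness $v$ for (vi) is slow.
\end{enumerate}

\noindent[Why? Let $\bar t$ and $\eps$ be given. We may assume that $\bar t$ is separated, so the sets $\conv(t_\alpha)$ are pairwise disjoint. Let $\beta,\tau$ be as in (vi). Increasing $\tau$, we may assume $\tau\in C_\xi$ for all $\xi\in t_\beta$. The set $\bigcup_{\xi\in t_\beta}N_\tau(\xi)$ is small, so it misses $\conv(t_\alpha)$ for one of the $\partial$ ordinals $\alpha$ given by (vi). By $\circledast_2$ the pair $(t_\alpha,t_\beta)$ is as required in $\odot_4$.]

\begin{enumerate}
\item[$\circledast_4$] A witness $\bfc$ for (ii) is a witness for (vi).
\end{enumerate}

\noindent[Why? Suppose that $\bar t,\eps$ form a counterexample. Then for each $\beta\in S$, the set of $\alpha<\beta$ such that $t_\alpha<t_\beta$ and $\bfc$ is constantly $\eps$ on $t_\alpha\times t_\beta$ is small, hence bounded in $\beta$. By Fodor's lemma the same bound works for all $\beta$ in some stationary set $\cU$ lying above the bound. No pair with indices in $\cU$ has the constant colour $\eps$, contradicting \ref{basic}(1).]

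\begin{enumerate}
\item[$\circledast_5$] (iii) implies (iv).
\end{enumerate}

\noindent[Why? This is the usual decomposability argument; compare \cite{KP}. Let $\bfc$ witness (iii). For $\bar t\in\bfT$ and $\eta<\lambda$, consider the set of $j\in\lambda\setminus\eta$ such that $\bfc$ is constantly $j$ on some pair from $\bar t$. By \ref{basic}(3) these sets generate a filter $D$ on $\lambda$, and $D$ contains the co-bounded sets. It suffices to find $g:\lambda\to\partial$ which is unbounded on every member of $D$, since then $g\circ\bfc$ witnesses (iv).

For $\alpha<\lambda$ let $g_\alpha(j)=\min\{i:\pi_j(i)=\alpha\}$ if $j\ge\alpha$, and $g_\alpha(j)=0$ otherwise. If no $g_\alpha$ is as required, then for each $\alpha$ there is $\eps_\alpha<\partial$ with $\{j:\alpha\in N_{\eps_\alpha}(j)\}\in D$. Choose distinct ordinals $\alpha_i$, $i<\partial$, with the same value $\eps_{\alpha_i}=\eps$. Let $g(j)=\sup\{i:\alpha_i\in N_\eps(j)\}<\partial$. Then $\{j:g(j)\ge i\}\in D$ for every $i<\partial$, so $g$ is as required.]

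\stage{F}{If $\gb_\partial=\lambda$, then there is a slow colouring.}

Clause (v) is not needed in this stage. Let $\langle f_\xi:\xi<\lambda\rangle$ be as in \ref{basic}(4), and define
\[
u(\zeta,\xi)=\min\{i<\partial:f_\xi(i)\ge r(\zeta,\xi)\}.
\]
Let $\bar t\in\bfT$ and $\eps<\partial$. Choose $\delta\in S$ such that $t_\alpha\subseteq\delta$ for all $\alpha<\delta$. Let $\langle\alpha_i:i<\partial\rangle$ list $e_\delta$ in increasing order, and put $a_i=t_{\alpha_i}$. Thus $a_i\subseteq[\alpha_i,\delta)$ and $\otp(e_\delta\cap\min a_i)\ge i$. Define $g\in{}^\partial\partial$ by $g(i)=\sup\{r(\zeta,\delta):\zeta\in a_i\}$. Choose $\beta\ge\delta$ with $f_\beta\not\le^*g$, and put $b=t_\beta$.

By $\odot_1$ and the smallness of $b$, every large enough $i<\partial$ satisfies the following for all $(\zeta,\xi)\in a_i\times b$:
\begin{itemize}
\item $\delta$ is a term of $\trunk(\xi,a_i)$, and hence $\dep(\xi,a_i)\ge i$;
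\item $i\le r(\zeta,\xi)=r(\zeta,\delta)\le g(i)$;
\item $f_\xi(\eps)<i$ and $f_\beta(i)\le f_\xi(i)$.
\end{itemize}
Choose such an $i$ with $f_\beta(i)>g(i)$. For $(\zeta,\xi)\in a_i\times b$ we get $f_\xi(\eps)<r(\zeta,\xi)\le f_\xi(i)$. Therefore $\eps<u(\zeta,\xi)\le i\le\dep(\xi,a_i)$, and $u$ is slow.

\stage{G}{If $\gb_\partial>\lambda$ and (v) holds, then there is a slow colouring.}

Let $v$ witness (v). For a club $E$ of $\partial$ define
\[
u_E(\zeta,\xi)=\sup\bigl(E\cap(v(\zeta,\xi)+1)\bigr).
\]
Assume toward a contradiction that no $u_E$ is slow. By recursion on $n<\omega$ we choose clubs $E_0\supseteq E_1\supseteq\cdots$ of $\partial$, separated sequences $\bar t^n\in\bfT$ and ordinals $\eps_n<\partial$ such that:
\begin{enumerate}
\item[$\oplus_1$]
\begin{enumerate}
\item[(a)] for each $\xi<\lambda$, every large enough $\tau\in E_0$ belongs to $C_\xi$ and satisfies $v(\zeta,\xi)<\tau$ for all $\zeta\in N_\tau(\xi)\cap\xi$;
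\item[(b)] $\bar t^n$ and $\eps_n$ witness that $u_{E_n}$ is not slow;
\item[(c)] for each $\beta<\lambda$, every large enough $\tau\in E_{n+1}$ satisfies: for all $\alpha$, if $t^n_\alpha\subseteq\beta$ and $\conv(t^n_\alpha)$ meets $N_\tau(\beta)$, then $t^n_\alpha\subseteq N_\tau(\beta)$.
\end{enumerate}
\end{enumerate}

\noindent[Why can we? For a fixed $\xi$, the demand on $\tau$ in (a) holds on a club. For a fixed $\beta$ the same is true in (c), because each ordinal lies in at most one $\conv(t^n_\alpha)$ and the sets $t^n_\alpha$ are small. So \ref{basic}(5) applies in both cases. In (b), a subsequence of a counterexample is a counterexample, so we can take $\bar t^n$ separated.]

\smallskip
Let $t_\beta=\bigcup_{n<\omega}t^n_\beta$, so $\bar t\in\bfT$. For each $\beta<\lambda$ choose $\sigma_\beta\in\bigcap_nE_n$ so large that:
\begin{itemize}
\item $\sigma_\beta\ge\eps_n$ for all $n$, and $\beta\in N_{\sigma_\beta}(\xi)$ for all $\xi\in t_\beta$;
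\item for all $\xi\in t_\beta$, the demand in $\oplus_1$(a) holds for every $\tau\in E_0\setminus\sigma_\beta$;
\item for all $n$, the demand in $\oplus_1$(c) holds for $\beta$ and every $\tau\in E_{n+1}\setminus\sigma_\beta$.
\end{itemize}
Choose $\sigma<\partial$ and an unbounded $\cU\subseteq\lambda$ such that $\sigma_\beta=\sigma$ for $\beta\in\cU$, and $t_\alpha\subseteq\beta$ for $\alpha<\beta$ in $\cU$. By (v) there are $\alpha<\beta$ in $\cU$ such that, for each $\xi\in t_\beta$, the function $v(\cdot,\xi)$ has a constant value $\tau_\xi\ge\sigma$ on $t_\alpha$. By the choice of $\sigma_\beta$ and $\circledast_1$(a):
\begin{enumerate}
\item[$\oplus_2$] if $\xi\in t_\beta$ and $\tau\in E_0\setminus\sigma$, then $\tau\in C_\xi$ and $N_\tau(\xi)\cap\beta=N_\tau(\beta)\cap\beta$.
\end{enumerate}

For $n<\omega$ and $\xi\in t_\beta$ let
\[
\tau_{n,\xi}=\max(E_n\cap(\tau_\xi+1)),\qquad \tau^*_n=\sup\{\tau_{n,\xi}:\xi\in t_\beta\}.
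\]
All these ordinals belong to $E_n\setminus\sigma$. The sequence $\langle\tau^*_n:n<\omega\rangle$ is non-increasing, so we can fix $n$ with $\tau^*_n=\tau^*_{n+1}$.

\begin{enumerate}
\item[$\oplus_3$] $\conv(t^n_\alpha)\cap N_{\tau^*_n}(\beta)=\emptyset$.
\end{enumerate}

\noindent[Why? Let $\xi\in t_\beta$. For $\zeta\in t_\alpha$ we have $v(\zeta,\xi)=\tau_\xi\ge\tau_{n,\xi}$, so $\zeta\notin N_{\tau_{n,\xi}}(\xi)$ by $\oplus_1$(a). By $\oplus_2$, $t_\alpha$ misses $N_{\tau_{n,\xi}}(\beta)$. Taking the union over $\xi\in t_\beta$, we see that $t_\alpha$ misses $N_{\tau^*_n}(\beta)$. Now $\tau^*_n\in E_{n+1}\setminus\sigma$ and $\emptyset\neq t^n_\alpha\subseteq t_\alpha\subseteq\beta$, so $\oplus_1$(c) gives the conclusion.]

\smallskip
By $\oplus_2$, $\oplus_3$ and $\circledast_2$, every $(\zeta,\xi)\in t^n_\alpha\times t^n_\beta$ satisfies
\[
\eps_n\le\sigma\le\tau_{n,\xi}=u_{E_n}(\zeta,\xi)\le\tau^*_n\le\dep(\xi,t^n_\alpha).
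\]
This contradicts $\oplus_1$(b).

By \ref{basic}(4), Stages F and G together show that (v) always yields a slow colouring. The proof of \ref{equiv} is complete.
\end{proof}

\section{The sufficient conditions}

We keep the notation $e_\gamma$, $N_\tau(\xi)$ and $C_\xi$ of \S1.

\begin{proof}[Proof of \ref{main}]
Clause (d) suffices by Stages F, C and D of \S1. Clause (a) implies (b), with every $x_\beta$ empty. We show that (b) implies (c), that (c) implies \ref{equiv}(v), and that (e) implies \ref{equiv}(vi).

\stage{A}{Tight sets.}

Call $z\subseteq\lambda$ \emph{$\eps$-tight} if $\zeta\in N_\eps(\zeta')$ whenever $\zeta\le\zeta'$ are in $z$. Every small set is $\eps$-tight for some $\eps<\partial$.

\begin{enumerate}
\item[$\boxdot_1$] If $z$ is $\eps$-tight and $\tau\in C_\xi\setminus\eps$, then $z\cap N_\tau(\xi)$ is an initial segment of $z$.
\end{enumerate}

\noindent[Why? If $\zeta\le\zeta'$ are in $z$ and $\zeta'\in N_\tau(\xi)$, then $\zeta\in N_\tau(\zeta')\subseteq N_\tau(\xi)$ by $\circledast_1$(a).]

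\stage{B}{Clause (b) implies clause (c).}

Let $\W$ and $\bar x$ be as in (b). For $\gamma\in S$, apply the non-reflection of $\bar x$ to the sets $M_\tau=N_\tau(\gamma)\cap\gamma$. We get a club $K_\gamma$ of $\partial$ such that:
\begin{enumerate}
\item[$\boxdot_2$] if $\tau\in K_\gamma$ and $\beta=\sup(N_\tau(\gamma)\cap\gamma)\in\W$, then $x_\beta\not\subseteq N_\tau(\gamma)$.
\end{enumerate}
For $\gamma\in\lambda\setminus S$ let $K_\gamma=\partial\setminus\otp(e_\gamma)$. For $\delta<\lambda$ consider the club
\[
C'_\delta=\{\tau\in C_\delta:\tau\in K_\gamma\text{ for all }\gamma\in N_\tau(\delta)\}.
\]

\begin{enumerate}
\item[$\boxdot_3$] If $\tau\in C'_\delta$, $\beta\in\W\cap\delta$, $\sup(N_\tau(\delta)\cap\beta)=\beta$ and $x_\beta\subseteq N_\tau(\delta)$, then $\beta\in N_\tau(\delta)$.
\end{enumerate}

\noindent[Why? Let $\gamma=\min(N_\tau(\delta)\setminus\beta)$, which exists as $\delta\in N_\tau(\delta)$, and suppose $\gamma>\beta$. If $\gamma\notin S$, then $e_\gamma\subseteq N_\tau(\delta)$ by $\circledast_1$(b). But $e_\gamma$ meets $[\beta,\gamma)$, contradicting the minimality of $\gamma$. If $\gamma\in S$, then $N_\tau(\gamma)\cap\gamma=N_\tau(\delta)\cap\beta$ by $\circledast_1$(a). This set has supremum $\beta$ and includes $x_\beta$, contradicting $\boxdot_2$.]

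\smallskip
For $\alpha<\delta<\lambda$ let $F_\delta(\alpha)=N_\tau(\delta)$, where $\tau$ is the least member of $C'_\delta$ with $\alpha\in N_\tau(\delta)$. For $\alpha\ge\delta$ let $F_\delta(\alpha)=\emptyset$. We show that these functions witness (c).

Let $X\in[\lambda]^\lambda$ and $g:X\to\lambda$. Let $E$ be the club of limit ordinals $\beta<\lambda$ such that $\sup(X\cap\beta)=\beta$ and $g[X\cap\beta]\subseteq\beta$. For $\beta\in\W\cap E$ choose a small $X_\beta\subseteq X\cap\beta$ cofinal in $\beta$, and let
\[
z_\beta=x_\beta\cup X_\beta\cup g[X_\beta]\cup\{\beta\}.
\]
This is a small set with maximum $\beta$. As $|\W\cap E|=\lambda$, there are $\eps<\partial$ and $T\subseteq\W\cap E$ of cardinality $\partial$ such that $z_\beta$ is $\eps$-tight for all $\beta\in T$. Fix $\delta<\lambda$ above $\sup T$.

\begin{enumerate}
\item[$\boxdot_4$] For every $\sigma\in C'_\delta\setminus\eps$ there is $\alpha\in(X\cap\delta)\setminus N_\sigma(\delta)$ with $g(\alpha)\in F_\delta(\alpha)$.
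\end{enumerate}

\noindent[Why? Choose $\beta\in T\setminus N_\sigma(\delta)$. By continuity there is a largest $\tau\in C'_\delta$ with $\beta\notin N_\tau(\delta)$, and $\tau\ge\sigma$. Let $\tau'$ be the next member of $C'_\delta$. Then $\beta\in N_{\tau'}(\delta)$, so $z_\beta\subseteq N_{\tau'}(\delta)$ by $\boxdot_1$. If $X_\beta\subseteq N_\tau(\delta)$, then $z_\beta\cap\beta\subseteq N_\tau(\delta)$ by $\boxdot_1$, and $\boxdot_3$ gives $\beta\in N_\tau(\delta)$, a contradiction. So there is $\alpha\in X_\beta\setminus N_\tau(\delta)$. For this $\alpha$ we have $g(\alpha)\in z_\beta\subseteq N_{\tau'}(\delta)=F_\delta(\alpha)$.]

\smallskip
Every small subset of $\delta$ is included in $N_\sigma(\delta)$ for all large $\sigma$. So by $\boxdot_4$ the set $\{\alpha\in X\cap\delta:g(\alpha)\in F_\delta(\alpha)\}$ is not small, as required.

\stage{C}{Clause (c) implies \ref{equiv}(v).}

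Let $\langle F_\nu:\nu<\lambda\rangle$ be as in (c). For $\xi<\lambda$ let $C''_\xi$ be the club of those $\tau\in C_\xi$ such that $F_\nu(\alpha)\cap\xi\subseteq N_\tau(\xi)$ for all $\nu,\alpha\in N_\tau(\xi)$. Define
\[
v(\zeta,\xi)=\min\{\tau\in C''_\xi:\zeta\in N_\tau(\xi)\}.
\]

Let $\bar t\in\bfT$ and $\eps<\partial$. Put $g(\alpha)=\sup(t_\alpha)+1$ and $z_\alpha=\{\alpha\}\cup t_\alpha\cup\{g(\alpha)\}$. So $z_\alpha$ is small, with minimum $\alpha$ and maximum $g(\alpha)$. Increasing $\eps$, we can find $X\in[\lambda]^\lambda$ such that $z_\alpha$ is $\eps$-tight for all $\alpha\in X$. By (c) there are $\nu<\lambda$ and $X'\in[X]^\partial$ such that $g(\alpha)\in F_\nu(\alpha)$ for all $\alpha\in X'$.

Choose $\beta<\lambda$ above $\nu$ and above $\sup g[X']$. Choose $\sigma\ge\eps$ such that $\sigma\in C''_\xi$ and $\nu\in N_\sigma(\xi)$ for all $\xi\in t_\beta$. Finally choose $\alpha\in X'$ outside the small set $\bigcup_{\xi\in t_\beta}N_\sigma(\xi)$. Then $(t_\alpha,t_\beta)$ is a pair from $\bar t$.

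Let $\xi\in t_\beta$ and $\tau\in C''_\xi\setminus\sigma$, and suppose that $z_\alpha$ meets $N_\tau(\xi)$. By $\boxdot_1$ we have $\alpha\in N_\tau(\xi)$, so $\tau>\sigma$. By the definition of $C''_\xi$ we have $g(\alpha)\in N_\tau(\xi)$. By $\boxdot_1$ again, $z_\alpha\subseteq N_\tau(\xi)$. It follows that $v(\cdot,\xi)$ is constant on $t_\alpha$, with a value $>\sigma\ge\eps$.

\stage{D}{Clause (e) implies \ref{equiv}(vi).}

We show that $d$ itself is a witness. Let $\bar t\in\bfT$ and $\eps<\partial$; we may assume that $\bar t$ is separated.

The lower bound is obtained by a standard argument for subadditive colourings; compare \cite{LHR}. For each $\eta<\lambda$ choose $i_\eta<\partial$ such that
\[
Z_\eta=\{\alpha>\eta:d(\eta,\zeta)\le i_\eta\text{ for all }\zeta\in t_\alpha\}
\]
is unbounded in $\lambda$. As $d$ is unbounded, there are $\eta_0<\eta_1$ with $i_{\eta_0}=i_{\eta_1}=i$ and $d(\eta_0,\eta_1)>\max\{i,\eps\}$. Suppose that $\alpha\in Z_{\eta_1}$, $\beta\in Z_{\eta_0}$, $\alpha<\beta$ and $(\zeta,\xi)\in t_\alpha\times t_\beta$. Then
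\[
d(\eta_0,\eta_1)\le\max\{d(\eta_0,\xi),d(\eta_1,\zeta),d(\zeta,\xi)\}\le\max\{i,d(\zeta,\xi)\},
\]
so $d(\zeta,\xi)>\eps$.

For the upper bound let $g(\alpha)=\min t_{\alpha+1}$. Choose $\tau_0<\partial$ and an unbounded $Z\subseteq Z_{\eta_1}$ such that $d(\zeta,g(\alpha))\le\tau_0$ for all $\alpha\in Z$ and $\zeta\in t_\alpha$. Apply (e) to $g[Z]$. We get $\xi^*<\lambda$, $\tau_1<\partial$ and $Z'\in[Z]^\partial$ such that $g(\alpha)<\xi^*$ and $d(g(\alpha),\xi^*)\le\tau_1$ for all $\alpha\in Z'$. Choose $\beta\in Z_{\eta_0}$ above $\xi^*$, and let $\tau_2=\sup\{d(\xi^*,\xi):\xi\in t_\beta\}<\partial$. By subadditivity and the previous paragraph, every $\alpha\in Z'$ satisfies
\[
d[t_\alpha\times t_\beta]\subseteq[\eps,\max\{\tau_0,\tau_1,\tau_2\}].
\]
So \ref{equiv}(vi) holds, and \ref{main} follows from \ref{equiv}.
\end{proof}

\begin{remark}\label{square}
Suppose that $d:[\lambda]^2\to\partial$ is unbounded and subadditive, and that for each $\delta\in S$ the function $d(\cdot,\delta)$ is bounded on a club of $\delta$. Then (a) or (e) of \ref{main} holds.

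To see this, assume that (a) fails and let $X\in[\lambda]^\lambda$. There are $\tau<\partial$ and a stationary $\W\subseteq S^\lambda_{<\partial}$ such that, for each $\beta\in\W$, the set $\{\zeta\in X\cap\beta:d(\zeta,\beta)\le\tau\}$ is cofinal in $\beta$. Let $\W$ reflect in $\delta\in S$. Then $d(\cdot,\delta)$ is bounded on a subset of $\W$ cofinal in $\delta$. By subadditivity it is bounded on a subset of $X$ cofinal in $\delta$, which gives (e).

Such a colouring $d$ is read off from an indexed square $\square^{\mathrm{ind}}(\lambda,\partial)$, see \cite{LHR}, and $\square(\lambda)$ implies $\square^{\mathrm{ind}}(\lambda,\partial)$ by \cite{LHL}. In this way \ref{main} also yields \cite[Theorem A]{RZb}.
\end{remark}

\end{document}
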